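\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hmr}{\mathbf{HMR}}
\newcommand{\mhmr}[1]{\mu\mathbf{HMR}_{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\trm}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\rl}[3]{\dfrac{#2}{#3}\,{\scriptstyle #1}}
\newcommand{\sep}{\mid\ }

\title{Proof Theory of the Riesz $\mu$-Calculus and of Probabilistic CTL}
\author{Claude}
\date{Autonomous unpublished manuscript}

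\begin{document}

\begin{abstract}
We extend the hypersequent calculus of Lucas and Mio for modal Riesz spaces to arbitrary least and greatest fixed points. The resulting system is cut-free and infinitary, and we prove it sound and complete over Markov chains. It covers the full {\L}ukasiewicz $\mu$-calculus. For a fragment containing pCTL and pCTL$^*$, rules with premises indexed by the natural numbers suffice. For the full logic, transfinite indices are unavoidable. We prove that validity is $\Pi^1_2$-complete, so that no cyclic, non-wellfounded or $\omega$-rule system of the usual kinds can be complete, and that the least ordinal at which our calculus is sound is exactly $\delta^1_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A modal Riesz space is a vector lattice with a positive element $1$ and a positive linear operator $\Diamond$ such that $\Diamond 1\leq 1$. The main example is the space of bounded functions on the states of a Markov chain, where $\Diamond f$ is the expected value of $f$ after one step. Terms in this signature form the \emph{Riesz modal logic} of Furber, Mardare and Mio~\cite{FMM20}, a real-valued logic in the tradition of Kozen~\cite{Koz85}.

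A term of this logic sees only a bounded number of steps of the chain. Properties such as termination and recurrence require fixed points, as in the probabilistic $\mu$-calculi of~\cite{HK97,MM07}. We call the extension of Riesz modal logic by least and greatest fixed points the \emph{Riesz $\mu$-calculus}. Up to a change of scale, it is the {\L}ukasiewicz $\mu$-calculus of Mio and Simpson~\cite{MS17} over Markov chains, and it contains the standard specification logic pCTL~\cite{HJ94}.

The introduction of~\cite{FMM20} lists three problems about logics of this strength, open since the early 1980s: to axiomatise the valid formulas, to find a structural proof system for them, and to determine whether they are decidable. Riesz modal logic was designed as a route to these problems. Lucas and Mio~\cite{LM19,LM22} took the first proof-theoretic step with a hypersequent calculus $\hmr$, enjoying cut-elimination, for the logic without fixed points.

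The third problem has since been settled by Chodil and Ku\v{c}era~\cite{CK24,CK25}: validity in pCTL is $\Pi^1_1$-hard. Any solution of the first two must therefore be infinitary. In this paper we give such a solution, and we determine how infinitary it has to be.

\medskip\noindent\textbf{First Contribution: Proof Theory of the Riesz $\mu$-Calculus.}
We add four rules to the cut-free part of $\hmr$. One of them derives a greatest fixed point from its approximants below an ordinal $\kappa$. For $\kappa=\omega_1$ the resulting system $\mhmr{\kappa}$ is sound and complete, with no restriction on alternation or guardedness. The proof also shows that every invalid formula fails in a finitely branching Markov chain, and that Markov chains have the same fixed-point identities as all Dedekind complete modal Riesz spaces with an order-continuous modality.

\medskip\noindent\textbf{Second Contribution: Proof Theory of pCTL and pCTL$^*$.}
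If no variable bound by $\nu$ occurs free under a $\mu$, then $\kappa=\omega$ is enough. This fragment contains pCTL$^*$. We obtain what is, as far as we know, the first complete structural proof system for pCTL with unbounded until and arbitrary probability bounds.

\medskip\noindent\textbf{Third Contribution: Optimality.}
For the classical $\mu$-calculus an $\omega$-rule suffices for all formulas~\cite{Koz88,JKS08}. Here one alternation changes the picture: validity jumps from $\Pi^1_1$-complete to $\Pi^1_2$-complete. This excludes non-wellfounded proof systems and systems with $\omega$-rules, both of which are compatible with the lower bound of~\cite{CK25}. For formulas with rational scalars, $\mhmr{\kappa}$ is sound and complete if and only if $\kappa\geq\delta^1_2$, the supremum of the lengths of the $\Delta^1_2$ well-orders of $\mathbb N$.

\medskip\noindent\emph{Earlier Work.}
Mio~\cite{Mio18} axiomatised Riesz modal logic with threshold operators, which interprets the bounded fragment of pCTL. Larsen, Mardare and Xue~\cite{LMX16} axiomatised the alternation-free part of a two-valued probabilistic $\mu$-calculus whose probability constraints concern single steps. That logic is decidable, so pCTL has no effective translation into it.

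Several ingredients of our work come from elsewhere. The rule for greatest fixed points descends from Kozen's $\omega$-rule~\cite{Koz88}. Such rules are applied below modalities in~\cite{BS12}, and transfinite versions are studied for linear logic in~\cite{DP26}. Lemma~\ref{lem:canon} is a form of the duality of~\cite{FMM20}, and Lemma~\ref{lem:cert} is a form of the soundness of fixpoint games~\cite{BKMP19}. Convexity was used to bound the branching of pCTL models in~\cite{BFKK08}. The idea of storing data at extreme points of a convex set, so that averaging cannot corrupt it, is due to Chodil and Ku\v{c}era~\cite{CK24,CK25}. The main new steps are a discretisation that respects nested fixed points (Lemma~\ref{lem:disc}) and a test for well-orders that survives random branching (Lemma~\ref{lem:test}).

\medskip\noindent\textbf{Organisation of this work.}
\begin{description}
\item[Section~\ref{sec:bg}] recalls $\hmr$ and defines the Riesz $\mu$-calculus.
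\item[Section~\ref{sec:calc}] introduces $\mhmr{\kappa}$, states the main results about it, and proves them in separate subsections.
\item[Section~\ref{sec:opt}] does the same for the optimality results.
\item[Section~\ref{sec:concl}] contains final remarks and open problems.
\end{description}

\section{Technical Background}\label{sec:bg}

\subsection{Modal Riesz Spaces and the system $\hmr$}

We refer to~\cite{LZ71} for Riesz spaces. \emph{Modal terms} are written in negation normal form:
\[
A ::= 0\mid 1\mid \ov 1\mid x\mid \ov x\mid A+A\mid rA\mid A\sqcup A\mid A\sqcap A\mid \Diamond A .
\]
Here $r>0$ is real, $x$ is a propositional variable, and $\ov 1,\ov x$ denote $-1,-x$. A \emph{sequent} $\vdash\Gamma$ is a finite multiset of weighted terms $r.A$ with $r>0$, read as their weighted sum. A \emph{hypersequent} $G$ is a non-empty finite multiset of sequents, read as their join. We write $\trm G$ for the resulting term. The notation $\vec r.A$ stands for $r_1.A,\dots,r_n.A$, and we omit weights equal to $1$.

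In this paper $\hmr$ denotes the system of Figure~\ref{fig:hmr}. We leave out the rule CAN of~\cite{LM22}, a form of cut which infers $G\sep\vdash\Gamma$ from $G\sep\vdash\Gamma,\vec r.A,\vec s.\ov A$ when $\sum\vec r=\sum\vec s$.

\begin{figure}[ht]
\small
\begin{gather*}
\rl{\mathrm{INIT}}{}{\ \vdash\ }\qquad
\rl{\mathrm W}{G}{G\sep\vdash\Gamma}\qquad
\rl{\mathrm C}{G\sep\vdash\Gamma\sep\vdash\Gamma}{G\sep\vdash\Gamma}\qquad
\rl{\mathrm S}{G\sep\vdash\Gamma,\Delta}{G\sep\vdash\Gamma\sep\vdash\Delta}\\[2mm]
\rl{\mathrm M}{G\sep\vdash\Gamma\quad G\sep\vdash\Delta}{G\sep\vdash\Gamma,\Delta}\qquad
\rl{\mathrm T}{G\sep\vdash r.\Gamma}{G\sep\vdash\Gamma}\qquad
\rl{\mathrm{ID}}{G\sep\vdash\Gamma}{G\sep\vdash\Gamma,\vec r.x,\vec s.\ov x}\\[2mm]
\rl{0}{G\sep\vdash\Gamma}{G\sep\vdash\Gamma,\vec r.0}\qquad
\rl{+}{G\sep\vdash\Gamma,\vec r.A,\vec r.B}{G\sep\vdash\Gamma,\vec r.(A+B)}\qquad
\rl{\times}{G\sep\vdash\Gamma,(s\vec r).A}{G\sep\vdash\Gamma,\vec r.(sA)}\\[2mm]
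\rl{\sqcup}{G\sep\vdash\Gamma,\vec r.A\sep\vdash\Gamma,\vec r.B}{G\sep\vdash\Gamma,\vec r.(A\sqcup B)}\qquad
\rl{\sqcap}{G\sep\vdash\Gamma,\vec r.A\quad G\sep\vdash\Gamma,\vec r.B}{G\sep\vdash\Gamma,\vec r.(A\sqcap B)}\\[2mm]
\rl{1}{G\sep\vdash\Gamma}{G\sep\vdash\Gamma,\vec r.1,\vec s.\ov 1}\qquad
\rl{\Diamond}{\vdash\Gamma,\vec r.1,\vec s.\ov 1}{\vdash\Diamond\Gamma,\vec r.1,\vec s.\ov 1}
\end{gather*}
\caption{The cut-free rules of $\hmr$. The rule ID requires $\sum\vec r=\sum\vec s$. The rules $1$ and $\Diamond$ require $\sum\vec r\geq\sum\vec s$.}
\label{fig:hmr}
\end{figure}

\begin{thm}[{Lucas and Mio~\cite[\S3.4 and \S4]{LM22}}]\label{thm:LM}\leavevmode
\begin{enumerate}
\item In any modal Riesz space and under any assignment, if the premises of a rule of $\hmr$ denote elements $\geq0$, then so does its conclusion.
\item A hypersequent $G$ of modal terms is derivable in $\hmr$ if and only if $\trm G\geq 0$ in the free modal Riesz space.
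\item For hypersequents with rational scalars, derivability in $\hmr$ is decidable.
\end{enumerate}
\end{thm}

\subsection{The Riesz $\mu$-Calculus}

The \emph{truncation} of $A$ is $\tr A=(A\sqcup\ov 1)\sqcap 1$. Fixed points are taken in the order interval $[-1,1]$.

\begin{defi}[Syntax]
\emph{Terms} extend modal terms by fixed-point variables $X$ and by the \emph{fixed-point terms}
\[
\mu X.B,\qquad \nu X.B,\qquad \nu^\alpha X.B,
\]
where the body $B$ has the form $\tr A$ and $\alpha$ is an ordinal. A term is \emph{closed} if it has no free fixed-point variable. A \emph{formula} is a closed term without ordinals in which propositional variables occur only in the subterms $\tr x$ and $\tr{\ov x}$.
\end{defi}

Thus the propositions of a formula take values in $[-1,1]$.

\begin{defi}[Semantics]
A modal Riesz space is \emph{continuous} if it is Dedekind complete and $\Diamond$ preserves infima of bounded downward directed sets. In such a space, given values for the other variables, a body $B$ defines a monotone map $\Phi$ on the complete lattice $[-1,1]$. Then $\sem{\mu X.B}$ and $\sem{\nu X.B}$ are the least and the greatest fixed point of $\Phi$, and
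\begin{equation}\label{eq:approx}
\sem{\nu^\alpha X.B}=\inf\big(\{1\}\cup\{\Phi(\sem{\nu^\beta X.B}) : \beta<\alpha\}\big).
\end{equation}
A hypersequent $G$ \emph{holds} in the space if $\sem{\trm G}\geq 0$ under every assignment.
\end{defi}

A \emph{Markov chain} is a countable set $S$ with a non-negative matrix $P$ whose rows sum to at most $1$. It is \emph{stochastic} if all rows sum to $1$, and \emph{finitely branching} if every row has finite support. The bounded functions on $S$, with $\Diamond f(s)=\sum_tP(s,t)f(t)$, form a continuous modal Riesz space. A hypersequent is \emph{valid} if it holds in all Markov chains, and a formula $A$ is valid if $\vdash A$ is. The value of a term at $s$ depends only on the part of the chain reachable from $s$.

We write $A^\kappa$ and $G^\kappa$ for the result of replacing every unannotated $\nu$ by $\nu^\kappa$. The approximants~\eqref{eq:approx} decrease to the greatest fixed point. Hence in each continuous space $\sem{A^\kappa}=\sem A$ for all sufficiently large $\kappa$. In a Markov chain the approximants stabilise at a countable ordinal, so $\kappa=\omega_1$ is large enough.

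The negation $\ov A$ of a formula is obtained by exchanging $\sqcup$ with $\sqcap$, $1$ with $\ov1$, $x$ with $\ov x$ and $\mu$ with $\nu$, leaving truncations and fixed-point variables in place. It satisfies $\sem{\ov A}=-\sem A$. We can therefore subtract formulas, take their absolute values and use real constants.

\begin{exa}\label{exa:pos}
For $Y$ not occurring in $A$, put
\[
\Pos(A)=\mu Y.\tr{(A\sqcup0)+(Y\sqcup0)},\qquad
\Reach(A)=\mu Y.\tr{(A\sqcup0)+(Y\sqcup0)+\Diamond(Y\sqcup 0)}.
\]
In a Markov chain $\Pos(A)$ is the indicator function of $\{A>0\}$. It is the threshold operator of~\cite{MS17}. Likewise $\Reach(A)$ is the indicator function of the set of states from which $\{A>0\}$ is reachable. Indeed, this indicator is a fixed point. Moreover every fixed point is non-negative, equals $1$ on $\{A>0\}$, and equals $1$ at each predecessor of a state where it equals $1$.
\end{exa}

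\begin{rem}\label{rem:luk}
The {\L}ukasiewicz $\mu$-calculus takes values in $[0,1]$ and has $A\oplus B=(A+B)\sqcap1$ and $A\odot B=(A+B+\ov1)\sqcup0$ in place of addition. It embeds in our language, with propositions $\frac12(\tr x+1)$ and bodies $\tr{A\sqcup 0}$.

Over stochastic chains there is a converse translation. Represent a subterm $B$ with values in $[-b,b]$ by $B'=(B+b)/2b$, taking $b=1$ for truncations, fixed-point variables and fixed points. This commutes with $\Diamond$. Besides the lattice operations, one then needs only the maps $\sum q_iy_i+q$ with $q_i\geq0$, cut off to $[0,1]$. For an integer $K\geq\sum q_i+|q|$, such a map is the $K$-fold $\oplus$-sum of $t\oplus\frac qK$ (if $q\geq0$) or of $t\odot(1+\frac qK)$ (if $q<0$), where $t=\bigoplus\frac{q_i}Ky_i$. Finally, $B\geq0$ if and only if $B'\oplus B'=1$.
\end{rem}

\subsection{Results from measure theory and descriptive set theory}

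\begin{thm}[Richter~\cite{Ric57}; see also~\cite{BT06}]\label{thm:richter}
Let $m$ be a finite measure on a measurable space and let $f_1,\dots,f_k$ be integrable functions. There is a finite non-negative combination of Dirac measures that gives each $f_i$ the same integral as $m$.
\end{thm}

In Section~\ref{sec:opt} we use the convergence theorem for bounded supermartingales, L\'evy's upward theorem~\cite{Wil91}, and the following facts about lightface pointclasses~\cite[Chapters 3 and 4]{Mos09}.
\begin{itemize}
\item[(D1)] For every $\Sigma^1_2$ set $Z\subseteq\mathbb N$ there are trees $U(n,\gamma)\subseteq\mathbb N^{<\omega}$, uniformly computable from $n\in\mathbb N$ and $\gamma\in2^{\mathbb N}$, such that $n\in Z$ if and only if some $U(n,\gamma)$ is well-founded. A tree is well-founded if and only if its Kleene--Brouwer order is a well-order.
\item[(D2)] Every non-empty $\Pi^1_1$ subset of $2^{\mathbb N}$ has a $\Delta^1_2$ element.
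\item[(D3)] A subset of $\mathbb N$ that is $\Pi^1_1$ relative to a $\Delta^1_2$ real is $\Delta^1_2$.
\item[(D4)] The ordinals below $\delta^1_2$ are the lengths of the $\Delta^1_2$ well-orders of subsets of $\mathbb N$. All ranks in a well-founded $\Delta^1_2$ relation on $\mathbb N$ are below $\delta^1_2$.
\end{itemize}

\section{Hypersequent Calculus for the Riesz $\mu$-Calculus}\label{sec:calc}

Hypersequents now consist of closed terms. A \emph{context} $G\{\cdot\}$ is a hypersequent with one hole in place of a subterm. The hole may lie below any of the operations $+,r,\sqcup,\sqcap,\Diamond$, but not below a binder.

\begin{defi}[System $\mhmr\kappa$]
Let $\kappa$ be an ordinal. The system $\mhmr\kappa$ has the rules of Figures~\ref{fig:hmr} and~\ref{fig:mu}. In the rule $\nu$, an unannotated binder counts as $\nu^\kappa$. Derivations are well-founded trees.
\end{defi}

\begin{figure}[ht]
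\begin{gather*}
\rl{\mu}{G\{B[\mu X.B/X]\}}{G\{\mu X.B\}}\qquad\quad
\rl{\nu}{G\{1\}\qquad G\{B[\nu^\beta X.B/X]\}\ \text{ for all }\beta<\alpha}{G\{\nu^\alpha X.B\}}\\[3mm]
\rl{\bot}{G\{\ov1\}}{G\{F\}}\qquad\quad
\rl{\mathrm{ARCH}}{\vdash\Gamma_1,\frac1n.1\sep\cdots\sep\vdash\Gamma_k,\frac1n.1\ \text{ for all }n\geq1}{\vdash\Gamma_1\sep\cdots\sep\vdash\Gamma_k}
\end{gather*}
\caption{Additional rules of $\mhmr\kappa$. Here $F$ is any fixed-point term.}
\label{fig:mu}
\end{figure}

There is no cut rule and no invariant to be guessed. Apart from constants, every term in a derivation comes from the conclusion by unfolding fixed points, replacing them by $1$ or $\ov 1$, and taking subterms.

\begin{exa}\label{exa:deep}
Let $a=\tr x\sqcup0$. The inequality $\Diamond\Pos(a)\leq\Pos(\Diamond a)$ says that a non-negative function with expectation zero vanishes almost surely. It corresponds to the sequent
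\[
\vdash\Pos(\Diamond a),\ \Diamond\ov{\Pos(a)}.
\]
To derive it in $\mhmr\omega$, apply the rule $\nu$ below the $\Diamond$ until the greatest fixed point disappears. On each branch it has become a modal term that is at least $-(ka\sqcap1)$ for some $k\geq1$. Now apply the rule $\mu$ to the first term $k$ times, and then the rule $\bot$. What remains follows from $\Diamond(ka\sqcap1)\leq k\Diamond a\sqcap1$, so it is derivable in $\hmr$.
\end{exa}

\subsection{Main results regarding the system $\mhmr\kappa$}

\begin{thm}[Soundness]\label{thm:sound}
If $G$ is derivable in $\mhmr\kappa$, then $G^\kappa$ holds in every continuous modal Riesz space.
\end{thm}

The next theorem is the central result of the paper.

\begin{thm}[Completeness]\label{thm:complete}
If a hypersequent of formulas holds in all finitely branching Markov chains, then it is derivable in $\mhmr\kappa$ for every ordinal $\kappa$.
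\end{thm}

\begin{cor}\label{cor:main}
For a hypersequent $G$ of formulas, the following are equivalent:
\begin{enumerate}
\item $G$ is derivable in $\mhmr{\omega_1}$;
\item $G$ is valid;
\item $G$ holds in all finitely branching Markov chains;
\item $G$ holds in all continuous modal Riesz spaces.
\end{enumerate}
In particular, the rule CAN is admissible in $\mhmr{\omega_1}$ for hypersequents of formulas.
\end{cor}
\begin{proof}
Theorem~\ref{thm:sound} gives (1)$\Rightarrow$(2), and Theorem~\ref{thm:complete} gives (3)$\Rightarrow$(1). The implications (4)$\Rightarrow$(2)$\Rightarrow$(3) are trivial. For (3)$\Rightarrow$(4), apply both theorems with $\kappa$ large enough for the given space. The rule CAN preserves (2).
\end{proof}

A formula is \emph{$\nu$-continuous} if no variable bound by $\nu$ occurs free in a subterm $\mu Y.B$. It is \emph{alternation-free} if both it and its negation are $\nu$-continuous.

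\begin{thm}[The $\omega$-rule]\label{thm:omega}
A hypersequent of $\nu$-continuous formulas is valid if and only if it is derivable in $\mhmr\omega$.
\end{thm}

\begin{thm}[pCTL$^*$]\label{thm:pctl}
From a pCTL$^*$ state formula $\varphi$ one can compute a hypersequent $G_\varphi$ of alternation-free formulas such that $\varphi$ is valid if and only if $G_\varphi$ is derivable in $\mhmr\omega$.
\end{thm}

The proof of Theorem~\ref{thm:complete} has three steps. A failed proof search yields an infinite unfolding of the formula, which we call a \emph{pruning}. Compactness and Theorem~\ref{thm:LM} give real values to its nodes, over a possibly uncountable space. This space is then replaced by a finitely branching chain, together with a \emph{certificate} showing that those values are upper bounds for the true fixed points.

\subsection{Some technical lemmas}\label{subsec:tech}

Fix a formula $A$ whose bound variables are pairwise distinct. Its \emph{atoms} are $0,1,\ov1,\tr x,\tr{\ov x}$, and we regard them as indivisible.

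The \emph{syntax graph} of $A$ has the occurrences of subterms of $A$ as its vertices. The successors of a compound term are its immediate subterms. The only successor of an occurrence of $X$ is the fixed-point term that binds it, which we call a \emph{binder}. Give the binders distinct \emph{priorities} $1,\dots,k$, so that each binder has a smaller priority than the binders in its body. All other vertices have priority $k+1$.

An infinite path meets binders infinitely often. Among the binders that it meets infinitely often, the one of least priority is \emph{dominant}. A path can leave a subterm only by jumping to an enclosing binder. Hence $v$ is dominant exactly when the path visits $v$ infinitely often and eventually stays inside $v$. A \emph{$\nu$-path} is an infinite path whose dominant binder is a $\nu$.

\begin{defi}[Certificate]\label{def:cert}
Fix a Markov chain $(S,P)$ and an assignment. A \emph{certificate} for $A$ is a countable directed graph in which each node $c$ carries a vertex $v_c$, a state $s_c$ and a real number $r_c$. The family $(r_c)$ must be bounded, and the following must hold.
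\begin{itemize}
\item[(K0)] If $c\to d$, then $v_d$ is a successor of $v_c$. No infinite path projects to a $\nu$-path.
\item[(K1)] If $v_c$ is an atom, then $r_c\geq\sem{v_c}(s_c)$.
\item[(K2)] If $v_c$ has the form $\Diamond B$, then, with $\inf\emptyset=+\infty$,
\[
r_c\geq\sum_{t\,:\,P(s_c,t)>0}P(s_c,t)\cdot\inf\{r_d: c\to d,\ s_d=t\}.
\]
\item[(K3)] In all other cases, one of two things holds. Either $v_c$ is a $\nu$-binder and $r_c\geq1$. Or for each successor $w_i$ of $v_c$ there is an edge $c\to d_i$ with $v_{d_i}=w_i$ and $s_{d_i}=s_c$, and $r_c$ is at least the result of applying the main operation of $v_c$ to the numbers $r_{d_i}$. For binders and variables this operation is the identity.
\end{itemize}
\end{defi}

A \emph{$v$-path} is a path of the certificate all of whose vertices lie inside the subterm $v$. For a binder $v$ and nodes $d,d'$ carrying $v$, write $d\succ_vd'$ if a $v$-path of positive length leads from $d$ to $d'$. If $v$ is a $\nu$-binder, then (K0) makes $\succ_v$ well-founded. So each node carrying $v$ has a countable ordinal \emph{rank}.

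\begin{lem}\label{lem:cert}
Let $c$ be a node of a certificate with $v_c=A$. If $\kappa$ exceeds all ranks, then $\sem{A^\kappa}(s_c)\leq r_c$. In particular $\sem A(s_c)\leq r_c$.
\end{lem}
\begin{proof}
Let $c$ now be any node and put $v=v_c$. Let $\rho$ assign $[-1,1]$-valued functions to the free variables of $v$. Say that $\rho$ \emph{fits} $c$ if $\rho(X)(s_d)\leq r_d$ whenever a $v$-path, possibly of length $0$, leads from $c$ to a node $d$ carrying an occurrence of a variable $X$ that is free in $v$. We show by induction on $v$ that in this case $\sem{v^\kappa}_\rho(s_c)\leq r_c$.

For variables and atoms this is immediate. For the Riesz operations and $\Diamond$, the environment $\rho$ fits every successor of $c$, and we use (K2) or (K3).

Let $v$ bind $X$ and have body $B$, and put $\Phi(f)=\sem{B^\kappa}_{\rho[f/X]}$. Let $N$ be the set of nodes carrying $v$ that are reachable from $c$ by $v$-paths, including $c$ itself. Since $B$ is a truncation, (K1) and (K3) give $r_d\geq-1$ for $d\in N$. For $d\in N$ and $f:S\to[-1,1]$ we claim:
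\begin{equation}\label{eq:step}
\text{if } f(s_{d'})\leq r_{d'}\text{ for all $d'$ with }d\succ_vd',\text{ then }\Phi(f)(s_d)\leq r_d .
\end{equation}
This is trivial if $r_d\geq1$. Otherwise (K3) gives an edge $d\to e$ with $v_e=B$, $s_e=s_d$ and $r_e\leq r_d$. By (K3), a $B$-path from $e$ to an occurrence of $X$ extends by one edge to a node $d'$ with $d\succ_vd'$, with the same state and with a number that is no larger. Every other free variable of $B$ is free in $v$. So $\rho[f/X]$ fits $e$, and the induction hypothesis gives~\eqref{eq:step}.

If $v$ is a $\mu$-binder, let $f(s)=\min(1,\inf\{r_d:d\in N,\ s_d=s\})$. By~\eqref{eq:step} we have $\Phi(f)\leq f$. So the least fixed point is below $f$, and $f(s_c)\leq r_c$.

If $v$ is a $\nu$-binder, let $f_\alpha$ be the approximants of $\Phi$. Apply~\eqref{eq:step} with $f=f_\alpha$. By induction on the rank $\alpha$ of $d\in N$, we get $f_{\alpha+1}(s_d)\leq r_d$. Hence $f_\kappa(s_c)\leq r_c$.

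For the last assertion take $\kappa=\omega_1$.
\end{proof}

The next lemma provides the space on which countermodels are first found. Let $R$ be the subalgebra of the free modal Riesz space generated by the elements $\tr x$. Let $\Omega$ be the set of Riesz homomorphisms $h:R\to\mathbb R$ with $h(1)=1$, with the topology of pointwise convergence.

\begin{lem}\label{lem:canon}
The space $\Omega$ is compact Hausdorff, and:
\begin{enumerate}
\item if $a\in R$ and $a\not\geq0$, then $h(a)\leq0$ for some $h\in\Omega$;
\item for every $h\in\Omega$ there is a Borel measure $m_h$ on $\Omega$, of mass at most $1$, such that $h(\Diamond a)=\int h'(a)\,dm_h(h')$ for all $a\in R$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on terms, every $a\in R$ satisfies $|a|\leq n1$ for some $n$. So $\Omega$ is a closed subset of a product of compact intervals.

(1) Every Riesz space is a subdirect product of totally ordered ones. So $a<0$ in some totally ordered Riesz quotient of $R$. In this quotient $1$ is a non-zero strong unit, and $b\mapsto\inf\{r:b\leq r1\}$ is the required homomorphism.

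(2) Write $\hat a(h')=h'(a)$. If $\hat a\geq0$, then (1) gives $a+\varepsilon1\geq0$ for every $\varepsilon>0$, and so $h(\Diamond a)\geq0$. Hence $\hat a\mapsto h(\Diamond a)$ is a well-defined positive linear functional, of norm $h(\Diamond1)\leq1$. Its domain is dense in $C(\Omega)$ by the Stone--Weierstrass theorem. Extend it to $C(\Omega)$ and apply the Riesz--Markov theorem.
\end{proof}

\subsection{Soundness -- Proof of Theorem~\ref{thm:sound}}

Fix a continuous space and an assignment, and read every unannotated $\nu$ as $\nu^\kappa$. We check that each rule preserves positivity.
\begin{itemize}
\item For the rules of $\hmr$ this is Theorem~\ref{thm:LM}(1).
\item In the rule $\mu$, premise and conclusion have the same value.
\item For the rule $\bot$, contexts are monotone and $\sem F\geq-1$.
\item For the rule $\nu$, the set in~\eqref{eq:approx} is totally ordered. The Riesz operations preserve infima in each argument, and $\Diamond$ preserves directed infima. So the value of the conclusion is the infimum of the values of the premises.
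\item For ARCH, Dedekind complete Riesz spaces are Archimedean. \qed
\end{itemize}

\begin{rem}
Holes below $\Diamond$ are necessary. Consider the bounded functions on $\mathbb N$, and let $\Diamond f$ be the constant function whose value is the limit of $f$ along a free ultrafilter. This $\Diamond$ is not continuous, but the proof above applies to it as long as no hole lies below a $\Diamond$. The inequality of Example~\ref{exa:deep} fails here for $a(n)=1/(n+1)$.
\end{rem}

\subsection{Completeness -- Proof of Theorem~\ref{thm:complete}}

We begin with the step from uncountable spaces to Markov chains. As in Section~\ref{subsec:tech}, fix a formula $A$.

\begin{defi}[Pruning]
A \emph{pruning} of $A$ is a tree $T$ whose nodes $n$ carry vertices $v_n$ of the syntax graph, such that:
\begin{itemize}
\item the root carries $A$;
\item a node $n$ has one child for each successor of $v_n$, carrying that successor, except that a node carrying a $\nu$-binder may instead be a leaf, called a \emph{stump};
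\item no infinite branch is a $\nu$-path.
\end{itemize}
A \emph{solution} of $T$ is a uniformly bounded family of Borel functions $f_n:\Omega\to\mathbb R$, for $n\in T$, satisfying the following equations. At an atom, $f_n(h)=h(v_n)$. At a stump, $f_n=1$. At a $\Diamond$-node with child $e$, $f_n(h)=\int f_e\,dm_h$. At any other node, $f_n$ is obtained from the functions of the children by the main operation of $v_n$, as in (K3).
\end{defi}

\begin{lem}[Discretisation]\label{lem:disc}
Let $(f_n)$ be a solution of a pruning $T$ with root $n_0$, and let $h_0\in\Omega$. There are a finitely branching Markov chain, an assignment and a certificate for $A$ having a node $c$ with $v_c=A$ and $r_c=f_{n_0}(h_0)$.
\end{lem}

Theorem~\ref{thm:richter} can preserve finitely many integrals at each state. But an unguarded fixed point, such as a threshold, may create infinitely many $\Diamond$-nodes that are evaluated at the same state. We therefore merge these nodes into finitely many groups and preserve the integral of the infimum of each group. Merging can splice branches of $T$ into a $\nu$-path. To prevent this, we make every path commit infinitely often to a single node of $T$.

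\begin{proof}
\emph{Blocks and clusters.}
The \emph{block} of $n\in T$ consists of the nodes $k$, including $n$, that are reached from $n$ by a path with no $\Diamond$-node before $k$. An \emph{exit} of $n$ is the child $e$ of a $\Diamond$-node in the block of $n$. Its \emph{type} is the pair $(v_e,p)$, where $p$ is the least priority on the path from $n$ to the parent of $e$. There are finitely many types. Let $n^\tau$ be the set of exits of $n$ of type $\tau$, and let $D^\tau=\bigcup_{n\in D}n^\tau$.

A \emph{cluster} is a non-empty set $D$ of nodes that all carry the same vertex. Put
\[
f_D=\inf_{n\in D}f_n,\qquad I_h(D)=\int f_D\,dm_h .
\]
Since $T$ is countable, $f_D$ is bounded and Borel. If $n\in D$ and $n^\tau\neq\emptyset$, then $I_h(n^\tau)\geq I_h(D^\tau)$. Call $\tau$ \emph{tight} for $(h,D)$ if equality holds for some such $n$. In that case fix one such node $n(h,D,\tau)$.

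\smallskip
\emph{The chain.}
We build a tree-shaped chain level by level. Level $d$ has a finite set $S_d$ of states, a point $h_u\in\Omega$ for each $u\in S_d$, and a finite set $\mathcal F_d$ of clusters. Level $0$ has one state, with point $h_0$, and one cluster, $\{n_0\}$. The assignment is $x(u)=h_u(\tr x)$.

A \emph{claim} of level $d$ is a triple $c=(u,D,r)$ with $u\in S_d$, $D\in\mathcal F_d$, $r\in\mathbb Q$ and $r>f_D(h_u)$. For each claim fix a node $n_c\in D$ with
\begin{equation}\label{eq:witness}
f_{n_c}(h_u)<r.
\end{equation}
Fix also an enumeration $c_{d,0},c_{d,1},\dots$ of the claims of level $d$.

Along with level $d+1$ we shall define \emph{steps} from claims of level $d$ to claims of level $d+1$. Each step is either \emph{committed} or \emph{deferred}, and each claim has only finitely many deferred steps. Suppose that the levels up to $d$, and the steps between them, are defined. A claim of level $d$ is \emph{urgent} if it is reached from some $c_{e,j}$ with $e,j\leq d$ by a possibly empty sequence of deferred steps. Only finitely many claims of level $d$ are urgent.

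Let $\mathcal F_{d+1}$ consist of the non-empty sets among the following, where $\tau$ ranges over all types:
\begin{itemize}
\item $D^\tau$, for $D\in\mathcal F_d$;
\item $n(h_u,D,\tau)^\tau$, for $u\in S_d$ and $D\in\mathcal F_d$ such that $\tau$ is tight for $(h_u,D)$;
\item $n_c^\tau$, for the urgent claims $c$ of level $d$.
\end{itemize}
This is a finite set of clusters. For each $u\in S_d$, apply Theorem~\ref{thm:richter} to $m_{h_u}$, the constant $1$ and the functions $f_{D'}$ with $D'\in\mathcal F_{d+1}$. We obtain finitely many new states $u'$, the children of $u$, with points $h_{u'}$ and weights $P(u,u')>0$ of sum at most $1$, such that
\begin{equation}\label{eq:moments}
\sum_{u'}P(u,u')\,f_{D'}(h_{u'})=I_{h_u}(D')\qquad\text{for all }D'\in\mathcal F_{d+1}.
\end{equation}

Let $c=(u,D,r)$ be a claim of level $d$, and let $\tau$ be a type with $n_c^\tau\neq\emptyset$. We define the \emph{$\tau$-steps} from $c$.
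\begin{enumerate}
\item[(i)] Suppose that $c$ is urgent or that $\tau$ is tight for $(h_u,D)$. Let $a=n_c$ if $c$ is urgent, and $a=n(h_u,D,\tau)$ otherwise. Put $D'=a^\tau$. There is a committed $\tau$-step from $c$ to every claim $(u',D',r')$ with $u'$ a child of $u$. We call $a\in D$ the \emph{anchor} of these steps.
\item[(ii)] Otherwise put $D'=D^\tau$. The gap $\varepsilon=I_{h_u}(n_c^\tau)-I_{h_u}(D')$ is positive. For each child $u'$ of $u$, choose one rational $r'$ with $f_{D'}(h_{u'})<r'<f_{D'}(h_{u'})+\varepsilon$. There is a deferred $\tau$-step from $c$ to $(u',D',r')$.
\end{enumerate}
In case (i) we have $I_{h_u}(D')\leq I_{h_u}(n_c^\tau)$. So in both cases~\eqref{eq:moments} gives
\begin{equation}\label{eq:steps}
\sum_{u'}P(u,u')\cdot\inf\{r':\text{there is a $\tau$-step from $c$ to }(u',D',r')\}\ \leq\ I_{h_u}(n_c^\tau).
\end{equation}

This completes the construction. There is no infinite sequence of consecutive deferred steps. Indeed, one that starts at $c_{e,j}$ would reach an urgent claim at level $\max(e,j)$, and urgent claims have no deferred steps.

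\smallskip
\emph{The certificate.}
Its nodes are the pairs $(c,k)$, where $c=(u,D,r)$ is a claim and $k$ lies in the block of $n_c$. The node $(c,k)$ carries the vertex $v_k$, the state $u$ and the number $f_k(h_u)$. Inside a block we copy the edges of $T$. If $k$ is a $\Diamond$-node whose child $e$ is an exit of $n_c$ of type $\tau$, we add an edge from $(c,k)$ to $(c',n_{c'})$ for every $\tau$-step from $c$ to $c'$.

Conditions (K1) and (K3) hold because $(f_n)$ is a solution. Condition (K2) follows from~\eqref{eq:witness}, \eqref{eq:steps} and
\[
I_{h_u}(n_c^\tau)\leq\int f_e\,dm_{h_u}=f_k(h_u).
\]
For any claim $c$ of level $0$, the node $(c,n_0)$ is as required by the statement.

It remains to exclude $\nu$-paths. An infinite path that eventually stays in one block is eventually a branch of $T$, so it is not a $\nu$-path. Any other infinite path, after an initial segment, crosses the blocks of claims $c_0,c_1,\dots$ in turn. Let $D_j$ be the cluster of $c_j$, and let $\tau_j=(w_j,p_j)$ be the type of the step from $c_j$ to $c_{j+1}$. The dominant priority of the path is $\liminf_jp_j$.

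For every $j$ we have $D_{j+1}\subseteq D_j^{\tau_j}$. For infinitely many $j$ the step is committed, and then $D_{j+1}=a_j^{\tau_j}$ for its anchor $a_j\in D_j$. Let $i<j$ be consecutive indices of committed steps. Going backwards, $a_j$ is an exit of type $\tau_{j-1}$ of a node of $D_{j-1}$, that node is an exit of type $\tau_{j-2}$ of a node of $D_{j-2}$, and so on. When we arrive in $D_{i+1}$, we are at an exit of type $\tau_i$ of $a_i$ itself.

So $T$ contains a path from $a_i$ to $a_j$ made of segments with least priorities $p_i,\dots,p_{j-1}$. Concatenating these paths gives a tail of an infinite branch of $T$ with dominant priority $\liminf_jp_j$. As $T$ is a pruning, this is the priority of a $\mu$-binder.
\end{proof}

We now turn to proof search. A fixed-point subterm of a hypersequent $H$ is \emph{active} if it is not below a binder. Let $H^-$ be the result of replacing all active subterms by $\ov1$. An \emph{expansion} of $H$ is obtained by replacing, simultaneously, each active $\mu X.B$ by $B[\mu X.B/X]$, and each active $\nu^\alpha X.B$ either by $1$ or by some $B[\nu^\beta X.B/X]$ with $\beta<\alpha$. Then $H$ is derivable from $H^-$ by the rule $\bot$. It is also derivable from the set of all its expansions by the rules $\mu$ and $\nu$.

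\begin{defi}[Search tree]
Let $G$ be a hypersequent of formulas. The tree $\mathcal S_\kappa(G)$ has root $G$, whose children are the premises of ARCH. Any other node $H$ is a leaf if $H^-$ is derivable in $\hmr$. Otherwise the children of $H$ are its expansions. (If $H$ has no active subterm, its only expansion is $H$.)
\end{defi}

\begin{lem}\label{lem:search}
If $\mathcal S_\kappa(G)$ is well-founded, then $G$ is derivable in $\mhmr\kappa$. Otherwise, for some premise $H_0$ of ARCH with conclusion $G$, there are a finitely branching chain, an assignment and a certificate for $A=\trm{H_0}$ having a node $c$ with $v_c=A$ and $r_c\leq0$.
\end{lem}
\begin{proof}
The first assertion follows by induction on the tree. For the second, let $G,H_0,H_1,\dots$ be an infinite branch and let $A=\trm{H_0}$.

We record the successive expansions in finite trees $T_0\subseteq T_1\subseteq\cdots$. The tree $T_0$ is the syntax tree of $A$ down to its outermost binders. In general, the active subterms of $H_k$ correspond to certain leaves of $T_k$, the \emph{open} leaves, which carry binders. If an active subterm is replaced by $1$ in $H_{k+1}$, its leaf becomes a stump. If it is unfolded, we attach below its leaf the syntax tree of the body, down to the next binders. Each variable occurrence in this copy receives one child, carrying its binder. The new binder leaves are the open leaves of $T_{k+1}$.

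The union $T$ of these trees is a pruning. Indeed, suppose that a branch eventually stays inside a $\nu$-binder $v$ and visits it infinitely often. At each of these visits an active term $\nu^\alpha X.B$ is replaced by $B[\nu^\beta X.B/X]$ with $\beta<\alpha$. The next visit is made through an occurrence of $X$, and unfolding inner binders only copies the closed term substituted for $X$. So the active term at the next visit is $\nu^\beta X.B$. We would obtain an infinite decreasing sequence of ordinals.

For $n\in T_k$, let $t_{n,k}\in R$ be the modal term described by the subtree of $T_k$ at $n$. Here open leaves are read as $\ov1$, stumps are read as $1$, and the other binder and variable nodes are skipped. Bodies are truncations, so $-1\leq t_{n,k}\leq1$ at all binder and variable nodes. It follows that $|t_{n,k}|\leq b1$ for a constant $b$ depending only on $A$. Since all operations are monotone, it also follows that $t_{n,k}\leq t_{n,k+1}$. Put
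\[
f_n(h)=\sup_k h(t_{n,k}).
\]
By Lemma~\ref{lem:canon}(2) and monotone convergence, $(f_n)$ is a solution of $T$.

At the root, $t_{n_0,k}=\trm{H_k^-}$. Since $H_k$ is not a leaf, Theorem~\ref{thm:LM}(2) gives $t_{n_0,k}\not\geq0$. By Lemma~\ref{lem:canon}(1), the closed sets $\{h:h(t_{n_0,k})\leq0\}$ are non-empty. They decrease with $k$, so they have a common point $h_0$. Then $f_{n_0}(h_0)\leq0$, and Lemma~\ref{lem:disc} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Suppose that $\mathcal S_\kappa(G)$ has an infinite branch. By Lemmas~\ref{lem:search} and~\ref{lem:cert}, for some $n$ the value of $\trm G+\frac1n$ is at most $0$ at a state of a finitely branching chain. This contradicts the hypothesis. So $\mathcal S_\kappa(G)$ is well-founded, and $G$ is derivable.
\end{proof}

\subsection{The $\omega$-rule -- Proof of Theorem~\ref{thm:omega}}

By Theorems~\ref{thm:sound} and~\ref{thm:complete}, it suffices to show that $\sem{A^\omega}=\sem A$ in Markov chains when $A$ is $\nu$-continuous. We prove two statements by induction on the subterms $B$ of $A$:
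\begin{itemize}
\item $\sem{B^\omega}_\rho=\sem B_\rho$ for all environments $\rho$;
\item the map $\rho\mapsto\sem B_\rho$ preserves infima of decreasing sequences of environments that differ only on variables bound by $\nu$.
\end{itemize}
The cases of variables, atoms and Riesz operations are clear. The case of $\Diamond$ is dominated convergence. A subterm $\mu Y.B$ has no free variable bound by $\nu$, so its value is constant along such a sequence. For $\nu X.B$, the map $\Phi_\rho$ defined by $B$ preserves infima of decreasing sequences. Its greatest fixed point is therefore $\inf_n\Phi_\rho^n(1)$, which is the approximant at $\omega$. Each $\Phi^n_\rho(1)$ has the required continuity in $\rho$, and infima commute with each other. \qed

\subsection{pCTL$^*$ -- Proof of Theorem~\ref{thm:pctl}}

The state formulas of pCTL$^*$ are generated by
\[
\varphi::=x\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathsf P_{>r}\psi,
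\]
where $r$ is rational and $\psi$ is an LTL formula whose propositions are state formulas. They are interpreted in stochastic chains. The formula $\mathsf P_{>r}\psi$ holds at $s$ if the paths from $s$ that satisfy $\psi$ have probability greater than $r$. The other comparisons are definable, and pCTL is a fragment.

We read $x$ as the set $\{x>0\}$. Extending the translation of pCTL in~\cite{MS17}, we define an alternation-free formula $\varphi^\circ$ that denotes the indicator function of $\varphi$ in stochastic chains. Put
\[
x^\circ=\Pos(\tr x),\qquad(\neg\varphi)^\circ=1-\varphi^\circ,\qquad(\varphi_1\wedge\varphi_2)^\circ=\varphi_1^\circ\sqcap\varphi_2^\circ .
\]

Consider $\mathsf P_{>r}\psi$. A \emph{letter} $\ell$ is a truth assignment to the maximal state subformulas of $\psi$. By induction there is a formula $\chi_\ell$ for the indicator of the states having letter $\ell$. Compute a deterministic parity automaton $(Q,q_0,\delta)$ for $\psi$, which accepts when the largest colour seen infinitely often is even~\cite{GTW02}. On vectors $(Y_q)_{q\in Q}$ of $[0,1]$-valued functions, the operator
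\[
(NY)_q=\bigsqcup_\ell\big(\chi_\ell\sqcap\Diamond Y_{\delta(q,\ell)}\big)
\]
is the one-step expectation in the product of the chain and the automaton.

Let $Q_i$ be the set of automaton states of colour at least $i$. The probability $U^i$ of visiting $Q_i$ is the least $[0,1]$-valued solution of
\[
Y_q=1\quad(q\in Q_i),\qquad Y_q=(NY)_q\quad(q\notin Q_i).
\]
Let $V^i$ be the greatest solution of $Y=U^i\sqcap NY$. Since $NU^i\leq U^i$, iteration from $1$ produces $U^i,NU^i,N^2U^i,\dots$. The term $N^jU^i$ is the probability of a visit at some time $\geq j$. The limit is a solution, so $V^i$ is the probability of visiting $Q_i$ infinitely often.

Replace each right-hand side $B$ by $\tr{B\sqcup0}$ and apply Beki\'c's principle~\cite{AN01}. The components of $U^i$ are then expressed by nested $\mu$-binders over closed formulas, and those of $V^i$ by nested $\nu$-binders over closed formulas. So they are alternation-free. We put
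\[
(\mathsf P_{>r}\psi)^\circ=\Pos\Big(\sum_{i\text{ even}}\big(V^i_{q_0}-V^{i+1}_{q_0}\big)-r\Big).
\]

Finally, let $G_\varphi$ be
\[
\vdash\varphi^\circ,\ov1\sep\vdash\Reach(1-\Diamond1),\ov1 .
\]
At a state $s$ of an arbitrary chain, the second sequent is negative exactly when the part reachable from $s$ is stochastic. In that case the first sequent is non-negative exactly when $s$ satisfies $\varphi$. So $G_\varphi$ is valid if and only if $\varphi$ is, and Theorem~\ref{thm:omega} applies. \qed

\begin{rem}\label{rem:pi11}
For rational scalars, the tree $\mathcal S_\omega(G)$ is computable from $G$, by Theorem~\ref{thm:LM}(3). If the formulas of $G$ are $\nu$-continuous, it is well-founded exactly when $G$ is valid. Validity in this fragment is therefore in $\Pi^1_1$. It is $\Pi^1_1$-hard by~\cite{CK25} and the translation above.
\end{rem}

\section{Optimality of the Calculus}\label{sec:opt}

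In this section the hypersequents whose validity is in question consist of formulas, and their scalars and weights are rational.

\subsection{Main results regarding optimality}

\begin{thm}[Complexity]\label{thm:pi12}
Validity in the Riesz $\mu$-calculus is $\Pi^1_2$-complete. It is $\Pi^1_2$-hard already for formulas with a single $\nu$-binder. The same holds over stochastic chains.
\end{thm}

By Remark~\ref{rem:luk}, validity in the {\L}ukasiewicz $\mu$-calculus over Markov chains is $\Pi^1_2$-complete as well.

\begin{cor}\label{cor:nogo}
The Riesz $\mu$-calculus has no sound and complete proof system in which proofs are coded by elements of $2^{\mathbb N}$ and the relation ``$d$ is a proof of $G$'' is $\Sigma^1_2$.
\end{cor}
\begin{proof}
Provability in such a system is $\Sigma^1_2$, and a $\Pi^1_2$-complete set is not.
\end{proof}

The corollary applies to all systems whose proofs are countable trees with arithmetical local conditions and a $\Pi^1_1$ condition on infinite branches. These include finite and cyclic proofs, non-wellfounded proofs with $\omega$-regular trace conditions, and well-founded proofs with $\omega$-rules. For our own system we can give the exact threshold.

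\begin{thm}[The least sound ordinal]\label{thm:delta}
The system $\mhmr\kappa$ derives exactly the valid hypersequents if and only if $\kappa\geq\delta^1_2$.
\end{thm}

\subsection{Some technical lemmas}

The lower bound combines two devices. The first forces every path of a chain to be a run of a machine that prints rational numbers. The second tests whether the printed numbers contain an infinite increasing sequence.

\begin{defi}[Affine machine]
An \emph{affine machine} has $k\geq2$ registers with values in $[0,1]$, a rational initial configuration, and a finite non-empty set of rules. A rule specifies, for each register, a closed rational interval $J\subseteq[0,1]$ and a rational affine map $J\to[0,1]$. The rule may be applied when every register lies in its interval, and it then updates all registers by their maps. A \emph{run} is an infinite sequence of configurations produced in this way from the initial one. The \emph{output} of a configuration is the minimum of its first two registers.
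\end{defi}

A run is \emph{good} if its set of outputs contains no infinite strictly increasing sequence.

\begin{lem}\label{lem:machine}
Let $Z\subseteq\mathbb N$ be $\Sigma^1_2$. From $n$ one can compute an affine machine $M_n$ such that:
\begin{enumerate}
\item in each run, every non-zero output exceeds $\frac12$ and occurs infinitely often;
\item $M_n$ has a good run if and only if $n\in Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Affine machines simulate nondeterministic counter machines. One register holds the control state. A counter with value $j$ is stored as $2^{-j}$, updated by $t/2$ and $2t$, and tested with the intervals $[1,1]$ and $[0,\frac12]$. To print a dyadic rational, the machine builds it in the first register with the maps $0$, $t/2$ and $(t+1)/2$. It then sets the second register, which is otherwise $0$, to $1$ for one step.

Take the trees $U(n,\gamma)$ of (D1) and a computable enumeration $\sigma_0,\sigma_1,\dots$ of $\mathbb N^{<\omega}$ without repetitions. The machine guesses and stores the bits of $\gamma$ as it needs them. In round $j$ it decides whether $\sigma_j\in U(n,\gamma)$. If so, it assigns to $\sigma_j$ a dyadic rational in $(\frac12,1)$, in such a way that the assignment made so far reverses the Kleene--Brouwer order. At the end of each round it prints all numbers assigned so far.

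Every run arises from some $\gamma$, and every $\gamma$ gives a run. The run is good if and only if $U(n,\gamma)$ is well-founded.
\end{proof}

Fix an affine machine $M$. We use one proposition $p$ and, for each register, five propositions $a,b,u,v,w$. All of these stand for truncated variables, and we suppress the index of the register. Define
\[
\Diamond_1A=2\Diamond\big((A\sqcap p)\sqcup\ov p\big),\qquad
\Diamond_0A=2\Diamond\big((A\sqcap(1-p))\sqcup(p-1)\big).
\]
Consider the following conditions on a state.
\begin{itemize}
\item[(E1)] $p\sqcap(1-p)=0$ and $\Diamond p=\Diamond(1-p)=\frac12$.
\item[(E2)] For each register, $u\leq w$, \ $\Diamond_0u=\frac15(3u-4v)$, \ $\Diamond_0v=\frac15(4u+3v)$ \ and \ $\Diamond_0w=w$.
\item[(E3)] For each register, $\Diamond_1u=a$, \ $\Diamond_1v=\frac12(1-b)$ \ and \ $\Diamond_1w=\frac12(1+b)$.
\item[(E4)] There is a rule of $M$ such that, for each register, with interval $J$ and map $t\mapsto qt+r$,
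\[
a\in J,\qquad\Diamond_1a=qa+r,\qquad\Diamond_1b=q^2b+2qra+r^2 .
\]
\end{itemize}
There is a formula $\Err\geq0$ without fixed points that vanishes exactly where all four conditions hold. To obtain it, translate $A=B$ as $|A-B|$, $A\leq B$ as $(A-B)\sqcup0$, conjunction as $+$ and disjunction as $\sqcap$. In the same way, let $\Init\geq0$ vanish exactly where, for each register with initial value $t$, we have $a=t$ and $b=t^2$.

If (E1) holds everywhere, then $p$ takes values in $\{0,1\}$. For $e\in\{0,1\}$, put $P_e(s,t)=2P(s,t)$ if $p(t)=e$, and $P_e(s,t)=0$ otherwise. The matrix $P_e$ is stochastic, and $\Diamond_e$ acts as $P_e$ on $[-1,1]$-valued functions.

\begin{lem}\label{lem:runs}\leavevmode
\begin{enumerate}
\item Suppose that $\Err=0$ everywhere and that $\Init=0$ at $s_0$. Then along every infinite $P_1$-path from $s_0$, the values of the propositions $a$ form a run of $M$.
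\item For every run of $M$ there is a stochastic chain as in (1) that has exactly one infinite $P_1$-path from $s_0$, and this path carries the given run.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix a register. Let $z=u+\mathrm iv$ and $\zeta=(3+4\mathrm i)/5$. By (E2), $P_0z=\zeta z$ and $P_0w=w$. Applying $P_0^j$ to $u\leq w$ gives $\operatorname{Re}(\zeta^jz)\leq w$ for all $j$. The number $\zeta$ is not an algebraic integer, so it is not a root of unity, and its powers are dense in the unit circle. Hence $|z|\leq w$ everywhere, and so $|P_1z|\leq P_1w$. By (E3) this gives $a^2+\frac14(1-b)^2\leq\frac14(1+b)^2$, that is,
\[
a^2\leq b\qquad\text{at every state.}
\]
Suppose that $b=a^2$ at $s$, and take a rule that witnesses (E4) at $s$. Then, at $s$,
\[
(P_1a)^2\leq P_1(a^2)\leq P_1b=(qa+r)^2=(P_1a)^2 .
\]
Both inequalities are therefore equalities. So every $P_1$-successor $t$ of $s$ has $a(t)=q\,a(s)+r$ and $b(t)=a(t)^2$. The claim follows by induction along the path.

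(2) Let $t_0,t_1,\dots$ be the values of a register along the run, and put $t_{-1}=0$. The states are the pairs $(j,l)\in\mathbb N^2$, and $s_0=(0,0)$. From $(j,l)$ the chain moves to $(j+1,0)$ and to $(j,l+1)$, each with probability $\frac12$. At $(j,l)$ let $p=1$ if $l=0$ and $p=0$ otherwise, and put
\[
a=t_j,\qquad b=t_j^2,\qquad u+\mathrm iv=\zeta^l\Big(t_{j-1}+\mathrm i\,\frac{1-t_{j-1}^2}2\Big),\qquad w=\frac{1+t_{j-1}^2}2 .
\]
Then $|u+\mathrm iv|=w\leq1$, and (E1)--(E4) hold by substitution.
\end{proof}

Let $o=a_1\sqcap a_2$ be the output, where $a_1,a_2$ belong to the first two registers. Define
\[
W=\nu X.\Big\langle\,\mu Y.\big\langle\,(o\sqcap\Pos(X-o))\sqcup\Diamond_1Y\,\big\rangle\Big\rangle .
\]
Along a single run, each iteration of $X$ lowers a bound to the supremum of the outputs strictly below it. The iteration thus descends through the outputs, and it gets stuck at the limit of an increasing sequence. In a general chain, $\Diamond_1$ averages over many runs. The second part of the next lemma shows that this averaging does not help the iteration to descend.

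\begin{lem}\label{lem:test}
Let $M$ satisfy condition (1) of Lemma~\ref{lem:machine}.
\begin{enumerate}
\item In the chain that Lemma~\ref{lem:runs}(2) builds from a good run, $W=0$ at $s_0$.
\item If $M$ has no good run, then $W\geq\frac12$ at $s_0$ in every chain as in Lemma~\ref{lem:runs}(1).
\end{enumerate}
\end{lem}
\begin{proof}
In both cases $0\leq o\leq1$ everywhere. Let $\Phi$ be the map defined by the body of $W$. Then $\Phi(f)$ is the least function $g:S\to[0,1]$ such that
\[
g\geq o\cdot\mathbf 1_{\{f>o\}}\qquad\text{and}\qquad g\geq P_1g .
\]

(1) Let $s_0,s_1,\dots$ be the unique $P_1$-path, and let $f=\sem W$. From $f=\Phi(f)$ we get
\[
f(s_j)=\sup\big(\{0\}\cup\{o(s_i):i\geq j,\ f(s_i)>o(s_i)\}\big).
\]
So whenever $f(s_j)>q\geq0$, there is $i\geq j$ with $f(s_i)>o(s_i)>q$. If $f(s_0)>0$, repeating this step gives an infinite strictly increasing sequence of outputs. Hence $f(s_0)=0$.

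(2) Let $s_0,s_1,\dots$ be the random $P_1$-path from $s_0$, and let $(\mathcal G_j)$ be its natural filtration. Every path carries a run, and that run is not good. For each path, let $L$ be the supremum of the limits of the strictly increasing sequences of its outputs. Then
\begin{equation}\label{eq:L}
L>\tfrac12\qquad\text{and}\qquad L=\sup\{q<L:q\text{ is a non-zero output of the path}\}.
\end{equation}
Below, ``almost surely'' means outside a null set, so we do not need $L$ to be measurable.

Let $f_\alpha$ be the approximants of $W$. Each of them takes values in $[0,1]$ and satisfies $f_\alpha\geq P_1f_\alpha$, since these properties hold for $1$ and for the values of $\Phi$, and are preserved by infima. So $f_\alpha(s_j)$ is a bounded supermartingale. It converges almost surely to a random variable $\xi_\alpha$, and
\begin{equation}\label{eq:super}
f_\alpha(s_j)\geq\mathbb E[\xi_\alpha\mid\mathcal G_j].
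\end{equation}
We show by induction on $\alpha<\omega_1$ that $\xi_\alpha\geq L$ almost surely.
\begin{itemize}
\item For $\alpha=0$ we have $\xi_0=1$.
\item For the successor step, take a path on which both limits exist and $\xi_\alpha\geq L$. Let $q<L$ be one of its non-zero outputs. Then $f_\alpha(s_j)>q$ for all large $j$, and $o(s_j)=q$ for infinitely many $j$. At these times $f_{\alpha+1}(s_j)\geq q$. So $\xi_{\alpha+1}\geq q$, and~\eqref{eq:L} gives $\xi_{\alpha+1}\geq L$.
\item If $\alpha$ is a countable limit, let $\xi=\inf_{\beta<\alpha}\xi_\beta$. This is a random variable, and $\xi\geq L$ almost surely. By~\eqref{eq:super},
\[
f_\alpha(s_j)=\inf_{\beta<\alpha}f_\beta(s_j)\geq\mathbb E[\xi\mid\mathcal G_j].
\]
By L\'evy's theorem the right-hand side tends to $\xi$ almost surely. So $\xi_\alpha\geq\xi\geq L$.
\end{itemize}
The chain is countable, so $\sem W=f_\alpha$ for some $\alpha<\omega_1$. Hence $\sem W(s_0)\geq\mathbb E[\xi_\alpha]\geq\frac12$.
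\end{proof}

\subsection{Complexity -- Proof of Theorem~\ref{thm:pi12}}\label{subsec:pi12}

For the lower bound, let $Z$ be a $\Sigma^1_2$ set. Build $\Err$, $\Init$ and $W$ from the machine $M_n$ of Lemma~\ref{lem:machine}, and put
\[
A_n=\big(\Reach(\Err)\sqcup\Pos(\Init)\sqcup W\big)-\tfrac12 .
\]
This formula is computable from $n$ and has a single $\nu$-binder.

If $n\in Z$, then $M_n$ has a good run. By Lemmas~\ref{lem:runs}(2) and~\ref{lem:test}(1), $A_n$ has the value $-\frac12$ at a state of a stochastic chain.

If $n\notin Z$, let $s_0$ be any state of any chain. If $\Reach(\Err)$ or $\Pos(\Init)$ equals $1$ at $s_0$, then $A_n\geq0$ there. Otherwise the part of the chain reachable from $s_0$ satisfies the hypothesis of Lemma~\ref{lem:runs}(1). Then $A_n\geq0$ at $s_0$ by Lemma~\ref{lem:test}(2).

Thus $A_n$ is valid if and only if $n\notin Z$, both over all chains and over stochastic chains.

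For the upper bound, define a \emph{refutation} of $G$ to be the data described in the second part of Lemma~\ref{lem:search}. If $G$ has a refutation, it is invalid by Lemma~\ref{lem:cert}. If $G$ is invalid, it is not derivable in $\mhmr{\omega_1}$, so it has a refutation by Lemma~\ref{lem:search}.

A refutation is a countable object and can be coded by an element of $2^{\mathbb N}$. The absence of $\nu$-paths is a $\Pi^1_1$ condition on the code, and all other conditions are arithmetical. So invalidity is $\Sigma^1_2$. Validity over stochastic chains reduces to validity by adding the sequent $\vdash\Reach(1-\Diamond1),\ov1$. \qed

\subsection{The least sound ordinal -- Proof of Theorem~\ref{thm:delta}}

By Theorem~\ref{thm:complete}, every $\mhmr\kappa$ derives all valid hypersequents. Only soundness is in question.

Let $\kappa\geq\delta^1_2$, and let $G$ be invalid. By Section~\ref{subsec:pi12}, the codes of refutations of $G$ form a non-empty $\Pi^1_1$ set. By (D2), one of them is $\Delta^1_2$. The relations $\succ_v$ of its certificate are arithmetical in the code. By (D3) and (D4), all ranks are below $\delta^1_2$. Lemma~\ref{lem:cert} now shows that $G^\kappa$ fails in the chain of this refutation. By Theorem~\ref{thm:sound}, $G$ is not derivable in $\mhmr\kappa$.

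Let $\kappa<\delta^1_2$, and suppose that $\mhmr\kappa$ derives only valid hypersequents. By the proof of Theorem~\ref{thm:complete} and by Lemma~\ref{lem:search},
\[
G\text{ valid}\ \Longrightarrow\ \mathcal S_\kappa(G)\text{ well-founded}\ \Longrightarrow\ G\text{ derivable}\ \Longrightarrow\ G\text{ valid}.
\]
By Theorem~\ref{thm:LM}(3), the tree $\mathcal S_\kappa(G)$ is computable from $G$ and a fixed $\Delta^1_2$ well-order of length $\kappa$. So validity is $\Pi^1_1$ relative to a $\Delta^1_2$ real, and by (D3) it is $\Delta^1_2$. This contradicts Theorem~\ref{thm:pi12}. \qed

\section{Conclusions}\label{sec:concl}

The calculus $\hmr$ was proposed as the base of a proof theory for probabilistic fixed-point logics. Over Markov chains it fulfils that role: four further rules give a complete cut-free system for the whole Riesz $\mu$-calculus. For pCTL and pCTL$^*$ the natural numbers suffice as indices. For the full logic the ordinals below $\delta^1_2$ are necessary and sufficient.

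We leave two problems open. First, our proof that cut is admissible is semantic, and we do not know a syntactic elimination procedure extending that of~\cite{LM22}. Second, we have not treated the systems with both probability and nondeterminism considered in~\cite{MS17}. Their modality is a supremum over a set of distributions. It need not preserve decreasing infima, so the rule $\nu$ would need a different justification.

\end{document}
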